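\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The Classical Limit of the Dirac Equation:\\ A Short Proof of a Convergence Rate via Zitterbewegung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golse and M\"oller recently proved two estimates for the classical limit of the Dirac equation in an external electromagnetic field: a rate $\sqrt{\hbar}$ in a dual pseudo-distance, and a rate $\hbar$ for the decoupling of electrons and positrons. We give a short, self-contained proof of both. It rests on one Gronwall inequality for the commutators of the density operator with position, momentum and energy, which closes thanks to Schr\"odinger's Zitterbewegung identity. The same inequality, used backward in time, solves the dual matrix Liouville equation. The argument improves the first rate to $\hbar$, and it needs only two bounded derivatives of the potentials and test functions in $H^1$.
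\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the limit $\hbar\to0$ for a Dirac particle in given real potentials $A(t,x)\in\R^3$ and $V(t,x)\in\R$. A spinor $\Psi(t)\in\mathfrak H:=L^2(\R^3,\mathbb C^4)$ evolves according to
\begin{equation}\label{eq:Dirac}
i\hbar\partial_t\Psi=H(t)\Psi,\qquad H(t):=\alpha\cdot(p-A(t,x))+\beta+V(t,x),\qquad p:=-i\hbar\nabla .
\end{equation}
The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute pairwise and have square $I_4$. For a mixed state, described by a density operator $R(t)$, equation \eqref{eq:Dirac} becomes the von Neumann equation
\begin{equation}\label{eq:vN}
i\hbar\partial_tR=[H,R],\qquad R(0)=R^{\mathrm{in}}.
\end{equation}
The symbol of $H$ and the Wigner transform of $R$ are the $4\times4$ matrices
\[
P(t,x,\xi):=\alpha\cdot(\xi-A(t,x))+\beta+V(t,x),\qquad
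W_\hbar[R](x,\xi):=\frac1{(2\pi)^3}\int e^{-i\xi\cdot y}R\big(x+\tfrac{\hbar y}2,x-\tfrac{\hbar y}2\big)\,dy .
\]
As $\hbar\to0$, the limit points of $W_\hbar[R(t)]$, called Wigner measures, are governed by the \emph{matrix Liouville equation} of \cite{GLMMS},
\begin{equation}\label{eq:Liouville}
\partial_tu=\tfrac1i[P,\mathcal Z]+\tfrac12\big(\{P,u\}-\{u,P\}\big),\qquad [P,u]=0 .
\end{equation}
Here $\{u,w\}:=\sum_j(\partial_{x_j}u\,\partial_{\xi_j}w-\partial_{\xi_j}u\,\partial_{x_j}w)$, and $\mathcal Z$ is a Lagrange multiplier for the constraint. Solutions are understood in a weak $L^2$ sense, made precise in Section~\ref{sec:Liouville}.

Fix $T>0$ and an integer $k\ge1$. Golse and M\"oller \cite{GM} compare $R$ with a solution $F=F^*$ of \eqref{eq:Liouville} on $[0,T]$ by means of the pseudo-distance
\begin{equation}\label{eq:D}
\mathfrak D(t):=\sup_{\Phi^{\mathrm{fin}}\in\mathcal A}\Big|\Tr\big(R(t)\,\mathrm{Op}^T_\hbar[\Phi(t)]\big)-\iint\tr\big(F(t)\Phi(t)\big)\,dx\,d\xi\Big| .
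\end{equation}
In this formula $\mathrm{Op}^T_\hbar$ is the Toeplitz quantization,
\[
\mathcal A:=\big\{\Phi^{\mathrm{fin}}:\ \|\Phi^{\mathrm{fin}}\|_{H^k}\le1,\ [P(T),\Phi^{\mathrm{fin}}]=0\big\},
\]
and $\Phi$ solves the \emph{dual equation}, that is, \eqref{eq:Liouville} with final datum $\Phi(T)=\Phi^{\mathrm{fin}}$ (see Proposition~\ref{prop:WP}).

We assume throughout that $A$ and $V$ are $C^2$ functions on $\R_t\times\R^3_x$ with
\[
M:=\|A\|_{W^{2,\infty}_{t,x}}+\|V\|_{W^{2,\infty}_{t,x}}<\infty .
\]
The regularity of an operator $S$ is measured by
\begin{equation}\label{eq:N}
N_t(S):=\|S\|_2+\frac1\hbar\sum_{K}\big\|[K(t),S]\big\|_2,\qquad \|S\|_2:=(2\pi\hbar)^{-3/2}\|S\|_{\mathrm{HS}},
\end{equation}
where $K$ runs over the seven observables $x_1,x_2,x_3,p_1,p_2,p_3,H$. The result is as follows.

\begin{theorem}\label{thm:main}
There are numerical constants $C,n$ such that the following holds with $\Lambda=C(1+M)^n$. Let $\hbar>0$, let $R$ solve \eqref{eq:vN} for a density operator $R^{\mathrm{in}}$ with
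\begin{equation}\label{eq:hyp}
N_0(R^{\mathrm{in}})\le\kappa,
\end{equation}
and write $W_\hbar(t):=W_\hbar[R(t)]$.
\begin{enumerate}
\item For every $k\ge1$ and every solution $F=F^*$ of \eqref{eq:Liouville} on $[0,T]$,
\begin{equation}\label{eq:main1}
\mathfrak D(t)\le\mathfrak D(0)+\hbar\,\kappa\Lambda e^{\Lambda T},\qquad t\in[0,T].
\end{equation}
In particular, $F$ may be any Wigner measure of a family of solutions satisfying \eqref{eq:hyp} uniformly in $\hbar$.
\item For all $t\ge0$,
\begin{equation}\label{eq:main2}
\big\|[P(t),W_\hbar(t)]\big\|_{L^2}\le\hbar\,\kappa\Lambda e^{\Lambda t}.
\end{equation}
\end{enumerate}
\end{theorem}

Estimate \eqref{eq:main2} is proved in Section~\ref{sec:Gronwall} and estimate \eqref{eq:main1} in Section~\ref{sec:Distance}. The dual equation and the Wigner measures are treated in Section~\ref{sec:WP}.

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of \cite{GM}. That theorem takes $A,V\in H^s(\R\times\R^3)$ with $s$ large, which implies our assumption once $s>4$. Its four Hilbert--Schmidt conditions on $R^{\mathrm{in}}$ amount to \eqref{eq:hyp}, and we do not need its further assumption of finite kinetic energy. Its test functions are strong solutions in $C([0,T],H^k)\cap C^1([0,T],H^{k-2})$ with $k\ge2$. By the uniqueness in Proposition~\ref{prop:WP} they coincide with ours, so the pseudo-distance is the same. Its two conclusions are
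\[
\mathfrak D(t)\le\mathfrak D(0)+\sqrt\hbar\,\Xi_2e^{\Xi_2t}+\hbar\,\Xi_4e^{\Xi_4t},\qquad
\|[P,W_\hbar]\|_{L^2}\le\hbar\,C'(1+\mathcal F)e^{C't(1+\mathcal F)} .
\]
There $\Xi_2$ involves $T$ and the $W^{2,\infty}$ norms of $A,V$, while $\Xi_4$ involves $T$, $\|A\|_{W^{4,\infty}}$ and $\|V\|_{W^{3,\infty}}$. The quantity $\mathcal F$ is a continuous function of the $W^{2,\infty}$ norms that vanishes at the origin. Both inequalities follow from Theorem~\ref{thm:main}, with
\[
\Xi_2=0,\qquad \Xi_4=\kappa\Lambda e^{\Lambda T},\qquad \mathcal F=(1+M)^n-1,\qquad C'=C\max(1,\kappa).
\]
\end{remark}

The classical limit of the Dirac equation was obtained with Wigner measures in \cite{GMMP,Spohn}, for smooth static potentials. Time-dependent potentials of finite regularity were treated in \cite{GLMMS}, which also introduced the formulation \eqref{eq:Liouville} and computed the remainder in the Wigner equation explicitly. The closest work is \cite{GM}. We take from it the pseudo-distance and two ideas: that \eqref{eq:main2} follows from uniform bounds on the first derivatives of $W_\hbar$, and that \eqref{eq:main2} in turn controls the contribution of the multiplier. In \cite{GM} those bounds come from energy estimates for covariant derivatives, the dual equation is solved by vanishing viscosity and $H^k$ estimates, and the commutator of $H$ with a Toeplitz operator is expanded term by term. None of these three steps is needed here, and no result of \cite{GM} or \cite{GLMMS} is used in the proof.

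The ingredients that replace them are known. Propagating the commutators with $x$ and $p$ by Gronwall's lemma is the method of Benedikter, Porta and Schlein \cite[Section~3]{BPS}, who deal with the scalar kinetic energy $\sqrt{p^2+m_0^2}$. The splitting of the Dirac velocity into a classical part and a rapidly oscillating part, the Zitterbewegung, is due to Schr\"odinger \cite{Schr}; see also \cite{Thaller}, and \cite{BB} for a constant magnetic field. Bolte and Glaser \cite{BG} remove the Zitterbewegung to all orders in $\hbar$ for smooth static fields, using pseudo-differential projections. Integrating an oscillating term by parts in time is the familiar device of adiabatic theory \cite{Kato}. Our contribution is to observe that Schr\"odinger's identity closes the commutator estimates for the Dirac equation, and that these estimates alone give the whole theorem.

\section{Proof strategy}

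Everything is deduced from the propagation of $N_t(R(t))$. The growth of $[K,R]$ is driven by $[DK,R]$, where $DK$ is the Heisenberg derivative of the observable $K$. For each $K$ in \eqref{eq:N}, the operator $DK$ is a combination of $I_4$ and the $\alpha_j$ with scalar Lipschitz coefficients. The obstacle is that $[\alpha_j,R]$ is in general of order $1$, whereas we need order $\hbar$.

Set $v:=p-A$ and $H_0:=\alpha\cdot v+\beta$. The anticommutation relations give the exact identity
\begin{equation}\label{eq:zitter}
\alpha_j=v_jH_0^{-1}+\tfrac{i\hbar}2\,(D\alpha_j)H_0^{-1}.
\end{equation}
The first term is the classical velocity. It is built from $v_j$ and $H_0$, so its commutator with $R$ is at most of order $\hbar N_t(R)$. The second term is $\hbar$ times a time derivative, up to an error of order $\hbar$. Hence it is removed by adding a bounded correction of order $\hbar$ to $K$, and Gronwall's lemma applies.

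In phase space, $N_t(R)$ is equivalent to $\|W_\hbar\|_{H^1}+\hbar^{-1}\|[P,W_\hbar]\|_{L^2}$, which yields \eqref{eq:main2}. The Gronwall estimate does not use the positivity of $R$. We can therefore apply it to the operator whose Wigner transform is $\Phi^{\mathrm{fin}}$, and a weak limit produces $\Phi$ together with its $H^1$ bound. Finally, \eqref{eq:main1} follows by differentiating the $L^2$ product of $W_\hbar$ and $\Phi$. The Toeplitz quantization enters only at the two endpoints of the time interval.

\section{Preliminaries}

\subsection{Notations and definitions}

Repeated indices $j$ are summed from $1$ to $3$, and $[a,b]_+:=ab+ba$. The letter $\Lambda$ stands for a quantity $C(1+M)^n$ with numerical constants $C,n\ge1$ that may increase from line to line. It never depends on $\hbar$, on $T$ or on the data. We write $\|\cdot\|$ for the norm of $\mathfrak H$ and for the operator norm, and $(\cdot,\cdot)$ for the inner product of $\mathfrak H$. Matrices carry the Frobenius norm $|\cdot|$. The spaces $L^2$ and $H^k$ consist of matrix-valued functions on $\R^3_x\times\R^3_\xi$, and $\langle u,w\rangle:=\iint\tr(u^*w)\,dx\,d\xi$.

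Let $\hat u(x,y):=\int e^{i\xi\cdot y}u(x,\xi)\,d\xi$. Then $W=W_\hbar[S]$ means that $\hat W(x,y)=S(x+\frac{\hbar y}2,x-\frac{\hbar y}2)$. By Plancherel's theorem, $W_\hbar[\cdot]$ is a bijection from the Hilbert--Schmidt operators onto $L^2$, and
\begin{equation}\label{eq:dictionary}
\|W\|_{L^2}=\|S\|_2,\qquad W_\hbar\big[[x_j,S]\big]=i\hbar\,\partial_{\xi_j}W,\qquad W_\hbar\big[[p_j,S]\big]=-i\hbar\,\partial_{x_j}W .
\end{equation}

For $z=(x_0,\xi_0)$, let $|z\rangle$ be the coherent state $(\pi\hbar)^{-3/4}e^{-|x-x_0|^2/2\hbar}e^{i\xi_0\cdot x/\hbar}$. The Toeplitz operator with symbol $u$ is $\mathrm{Op}^T_\hbar[u]:=(2\pi\hbar)^{-3}\int|z\rangle\langle z|\,u(z)\,dz$. The Wigner transform of $|z\rangle\langle z|$ is $(\pi\hbar)^{-3}e^{-|\cdot-z|^2/\hbar}$, the heat kernel of $\R^6$ at time $\hbar/4$. Therefore $\Tr(S\,\mathrm{Op}^T_\hbar[u])=\langle W,e^{\hbar\Delta/4}u\rangle$ when $S=S^*$. Since $0\le1-e^{-a}\le a$ for $a\ge0$, Plancherel's theorem gives
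\begin{equation}\label{eq:Toeplitz}
\big|\Tr(S\,\mathrm{Op}^T_\hbar[u])-\langle W,u\rangle\big|\le\tfrac\hbar4\|\nabla W\|_{L^2}\|\nabla u\|_{L^2}.
\end{equation}

\subsection{The matrix Liouville equation and its dual}\label{sec:Liouville}

Put $m:=\beta-\alpha\cdot A+V$, so that $H=\alpha\cdot p+m$ and $P=\alpha\cdot\xi+m$. The transport term in \eqref{eq:Liouville} is
\[
Bu:=\tfrac12\big(\{P,u\}-\{u,P\}\big)=-\tfrac12[\alpha_j,\partial_{x_j}u]_++\tfrac12[\partial_{x_j}m,\partial_{\xi_j}u]_+ .
\]
Each coefficient is bounded, Hermitian, and independent of the variable in which $u$ is differentiated. Thus, for $u,w\in H^1$,
\begin{equation}\label{eq:B}
\|Bu\|_{L^2}\le\Lambda\|u\|_{H^1},\qquad\langle Bu,w\rangle=-\langle u,Bw\rangle .
\end{equation}

Let $\lambda:=\sqrt{1+|\xi-A|^2}$. Since $(P-V)^2=\lambda^2$, the spectral projections of $P$ are $\Pi_\pm:=\frac12(1\pm\lambda^{-1}(P-V))$. They are $C^1$ in $(t,x,\xi)$, with bounded derivatives. The splitting
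\[
u=u^\parallel+u^\perp,\qquad u^\parallel:=\Pi_+u\Pi_++\Pi_-u\Pi_-,\qquad u^\perp:=\Pi_+u\Pi_-+\Pi_-u\Pi_+,
\]
is orthogonal at each point, and $[P,u]=2\lambda(\Pi_+u\Pi_--\Pi_-u\Pi_+)$. In particular,
\begin{equation}\label{eq:gap}
[P,u]^\parallel=0,\qquad|u^\perp|\le\tfrac12\big|[P,u]\big|,\qquad[P,[P,u]]=4\lambda^2u^\perp .
\end{equation}

By a \emph{solution} of \eqref{eq:Liouville} we mean a weakly continuous map $u\colon[0,T]\to L^2$ such that $u^\perp=0$ and
\begin{equation}\label{eq:weak}
\int_0^T\langle u,(\partial_t-B)\phi\rangle\,dt=0\qquad\text{for all }\phi\in H^1_0((0,T)\times\R^6)\text{ with }\phi^\perp=0 .
\end{equation}
This includes the distributional solutions of \cite{GLMMS,GM}, whose multiplier lies in $H^{-1}_{\mathrm{loc}}$. Indeed, $[P,\mathcal Z]$ is orthogonal to $\phi^\parallel$ for every $\phi\in C_c^\infty$, and these functions $\phi^\parallel$ are dense among the test functions in \eqref{eq:weak}.

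A solution is called \emph{regular} if it is Lipschitz in time with values in $L^2$ and
\[
\tn u:=\sup_{[0,T]}\|u(t)\|_{H^1}+\esssup_{[0,T]}\|\partial_tu(t)\|_{L^2}<\infty .
\]
For a regular solution, \eqref{eq:weak} says that
\begin{equation}\label{eq:strong}
\big((\partial_t-B)u\big)^\parallel=0\quad\text{almost everywhere.}
\end{equation}
By \eqref{eq:gap}, equation \eqref{eq:Liouville} then holds with $\mathcal Z=\frac i{4\lambda^2}[P,(\partial_t-B)u]$. The following proposition is proved in Section~\ref{sec:WP}.

\begin{proposition}\label{prop:WP}
For each $\Phi^{\mathrm{fin}}\in H^1$ with $[P(T),\Phi^{\mathrm{fin}}]=0$, there is exactly one regular solution $\Phi$ of \eqref{eq:Liouville} with $\Phi(T)=\Phi^{\mathrm{fin}}$. It satisfies $\tn\Phi\le\Lambda e^{\Lambda T}\|\Phi^{\mathrm{fin}}\|_{H^1}$.
\end{proposition}

\begin{lemma}\label{lem:pairing}
If $F$ is a solution and $\Phi$ a regular solution of \eqref{eq:Liouville}, then $\langle F(t),\Phi(t)\rangle$ is constant.
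\end{lemma}

\begin{proof}
Use $\phi=\chi\Phi$ with $\chi\in C_c^\infty(0,T)$ in the equation \eqref{eq:weak} for $F$. We have $\langle F,(\partial_t-B)\Phi\rangle=0$ by \eqref{eq:strong} and $F^\perp=0$. What remains is $\int\chi'\langle F,\Phi\rangle\,dt=0$, and $\langle F,\Phi\rangle$ is continuous in $t$.
\end{proof}

\subsection{The Dirac evolution in the Heisenberg picture}

Let $\Sigma:=\{\psi\in H^1(\R^3,\mathbb C^4):|x|\psi\in\mathfrak H\}$, with its natural norm. The free group $e^{-it\alpha\cdot p/\hbar}$ is the Fourier multiplier $e^{-it\alpha\cdot\zeta}$, whose derivatives in $\zeta$ are bounded by $|t|$. It is therefore strongly continuous on $\Sigma$. Multiplication by $m(t)$ is bounded on $\Sigma$ and norm continuous in $t$. So the Dyson series converges on $\Sigma$ as well as on $\mathfrak H$. It defines a unitary propagator $U(t,s)$ that maps $\Sigma$ onto itself, and for $\psi\in\Sigma$ the function $t\mapsto U(t,s)\psi$ solves \eqref{eq:Dirac} in $C(\R,\Sigma)\cap C^1(\R,\mathfrak H)$.

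If $K,L$ and their adjoints map $\Sigma$ continuously into $\mathfrak H$, the commutator $[K,L]$ is the form $(K^*\phi,L\psi)-(L^*\phi,K\psi)$ on $\Sigma$. As $C_c^\infty$ is dense in $\Sigma$, this form can be computed on test functions. We identify it with an operator when it is bounded, and set $\|[K,L]\|_2=\infty$ when it is not Hilbert--Schmidt.

A \emph{solution of the von Neumann equation} is a family $R(t)=U(t,s)R(s)U(t,s)^*$ of Hilbert--Schmidt operators; we do not require it to be positive or trace class. It satisfies $i\hbar\partial_tR=[H,R]$ in the sense of forms, and $\|R(t)\|_2$ is constant.

The Heisenberg derivative of $K(t)$ is $DK:=\partial_tK+\frac i\hbar[H,K]$.

\begin{lemma}\label{lem:Duhamel}
Let $K$ be the sum of one of the observables in \eqref{eq:N} and a strongly $C^1$ family of bounded operators. Suppose that $DK$ is a strongly continuous family of bounded operators. Then every solution $R$ of the von Neumann equation satisfies, for all $s,t\in\R$,
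\begin{equation}\label{eq:Duhamel}
\big\|[K(t),R(t)]\big\|_2\le\big\|[K(s),R(s)]\big\|_2+\Big|\int_s^t\big\|[DK(\tau),R(\tau)]\big\|_2\,d\tau\Big| .
\end{equation}
\end{lemma}

\begin{proof}
Write $U_t:=U(t,s)$ and let $\phi,\psi\in\Sigma$. Then $\frac d{dt}(U_t\phi,K(t)U_t\psi)=(U_t\phi,DK(t)U_t\psi)$. To justify this for the unbounded part of $K$, use its symmetry to let it act, in each term of the difference quotient, on the factor that is not being differentiated. Hence, on $\Sigma$,
\[
U_t^*K(t)U_t=K(s)+\int_s^tU_\tau^*DK(\tau)U_\tau\,d\tau .
\]
Taking the commutator with $R(s)$ gives
\[
U_t^*[K(t),R(t)]U_t=[K(s),R(s)]+\int_s^tU_\tau^*[DK(\tau),R(\tau)]U_\tau\,d\tau,
\]
and the norm $\|\cdot\|_2$ is unitarily invariant.
\end{proof}

\subsection{The Wigner equation and its remainder}

\begin{lemma}\label{lem:Wigner}
Let $S$ be a Hilbert--Schmidt operator and $W=W_\hbar[S]$. If $W\in H^1$, then
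\begin{equation}\label{eq:Moyal}
W_\hbar\big[\tfrac1{i\hbar}[H,S]\big]=\tfrac1{i\hbar}[P,W]+BW+r_\hbar W
\end{equation}
in the sense of distributions, where the remainder satisfies, for all $u\in H^1$,
\begin{equation}\label{eq:remainder}
\|r_\hbar W\|_{L^2}\le\Lambda\|W\|_{H^1},\qquad|\langle r_\hbar W,u\rangle|\le\Lambda\hbar\,\|W\|_{H^1}\|u\|_{H^1}.
\end{equation}
Moreover, whether or not these quantities are finite,
\begin{equation}\label{eq:equiv}
\Lambda^{-1}N_t(S)\le\|W\|_{H^1}+\hbar^{-1}\big\|[P(t),W]\big\|_{L^2}\le\Lambda N_t(S).
\end{equation}
\end{lemma}

\begin{proof}
We write kernels in the variables $(x,y)$. The derivatives in the first and second argument of $S$ become $\frac12\partial_x+\frac1\hbar\partial_y$ and $\frac12\partial_x-\frac1\hbar\partial_y$. So the kernel of $\frac1{i\hbar}[\alpha\cdot p,S]$ is
\[
\tfrac1{i\hbar}[\alpha_j,-i\partial_{y_j}\hat W]-\tfrac12[\alpha_j,\partial_{x_j}\hat W]_+ .
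\]
Define $e_\pm$ by $m(x\pm\frac{\hbar y}2)=m(x)\pm\hbar\big(\frac12y\cdot\nabla m(x)+e_\pm(x,y)\big)$. Taylor's formula gives
\[
|e_\pm|\le\Lambda\min(|y|,\hbar|y|^2),
\]
and the kernel of $\frac1{i\hbar}[m,S]$ is
\[
\tfrac1{i\hbar}[m(x),\hat W]+\tfrac12[\partial_{x_j}m(x),-iy_j\hat W]_+-i(e_+\hat W+\hat We_-).
\]
Since $-i\partial_{y_j}\hat W=\widehat{\xi_jW}$ and $-iy_j\hat W=\widehat{\partial_{\xi_j}W}$, this proves \eqref{eq:Moyal} with $\widehat{r_\hbar W}:=-i(e_+\hat W+\hat We_-)$. By Plancherel's theorem, the two bounds on $e_\pm$ give the two inequalities in \eqref{eq:remainder}; for the second, put one factor $|y|$ on $\hat W$ and the other on $\hat u$. Finally, \eqref{eq:equiv} follows from \eqref{eq:dictionary}, \eqref{eq:Moyal} and $\|(B+r_\hbar)W\|_{L^2}\le\Lambda\|W\|_{H^1}$.
\end{proof}

\section{Gronwall estimate for the commutators}\label{sec:Gronwall}

\begin{proposition}\label{prop:Gronwall}
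For all $\hbar>0$ and $s,t\in\R$, every solution $R$ of the von Neumann equation satisfies
\[
N_t(R(t))\le\Lambda e^{\Lambda|t-s|}N_s(R(s)).
\]
\end{proposition}

\begin{proof}
Write $N(t):=N_t(R(t))$ and assume that $N(s)<\infty$. We have
\[
Dx_j=\alpha_j,\qquad Dp_j=\alpha\cdot\partial_{x_j}A-\partial_{x_j}V,\qquad DH=-\alpha\cdot\partial_tA+\partial_tV .
\]
Thus each of the seven observables $K$ in \eqref{eq:N} satisfies
\begin{equation}\label{eq:DK}
DK=f_0+f_j\alpha_j,
\end{equation}
with scalar $C^1$ functions $f_0,\dots,f_3$ whose $W^{1,\infty}_{t,x}$ norms are at most $\Lambda$. In particular $DK$ is bounded, so Lemma~\ref{lem:Duhamel} shows that $N$ is finite and continuous. It remains to bound $N$ uniformly in $\hbar$.

\medskip
\underline{The operator $H_0^{-1}$:} Recall that $v=p-A$ and $H_0=\alpha\cdot v+\beta=H-V$. This operator is a bounded symmetric perturbation of $\alpha\cdot p$, hence self-adjoint on $H^1(\R^3,\mathbb C^4)$. Since $\beta$ anticommutes with $\alpha\cdot v$,
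\[
\|H_0\psi\|^2=\|\alpha\cdot v\,\psi\|^2+\|\psi\|^2,\qquad\text{and so}\qquad\|p_j\psi\|\le\|\alpha\cdot p\,\psi\|\le\Lambda\|H_0\psi\| .
\]
Therefore $H_0$ is invertible, and
\begin{equation}\label{eq:inverse}
\|H_0^{-1}\|\le1,\qquad\|v_jH_0^{-1}\|\le\Lambda .
\end{equation}
By the resolvent identity, $H_0^{-1}$ is $C^1$ in $t$ as a map from $\mathfrak H$ to $H^1(\R^3,\mathbb C^4)$.

\medskip
\underline{The corrected observables:} The operators $f_j$, $\alpha_j$ and $H_0^{-1}$ preserve the domain of $H$, so on this domain $D$ obeys the Leibniz rule for their products. We have
\[
Df_j=\partial_tf_j+\alpha\cdot\nabla f_j,\qquad
D(H_0^{-1})=\partial_t(H_0^{-1})+\tfrac i\hbar[V,H_0^{-1}]=H_0^{-1}\,\alpha\cdot(\partial_tA+\nabla V)\,H_0^{-1},
\]
and both have norm at most $\Lambda$. Next, $H_0\alpha_j+\alpha_jH_0=2v_j$ gives
\[
D\alpha_j=\tfrac i\hbar[H_0,\alpha_j]=\tfrac{2i}\hbar(v_j-\alpha_jH_0).
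\]
Multiplying by $H_0^{-1}$ on the right yields Schr\"odinger's identity \eqref{eq:zitter}. Now set
\[
\Gamma:=\tfrac i2f_j\alpha_jH_0^{-1},\qquad X:=f_0+f_jv_jH_0^{-1},\qquad
Y:=\tfrac i2\big((Df_j)\alpha_jH_0^{-1}+f_j\alpha_jD(H_0^{-1})\big).
\]
These bounded families are strongly continuous, and $\Gamma$ is strongly $C^1$. By the Leibniz rule and \eqref{eq:zitter}, $\hbar D\Gamma=f_j(\alpha_j-v_jH_0^{-1})+\hbar Y$. Subtracting this from \eqref{eq:DK}, we obtain
\begin{equation}\label{eq:key}
D(K-\hbar\Gamma)=X-\hbar Y,\qquad\|\Gamma\|+\|Y\|\le\Lambda .
\end{equation}

\medskip
\underline{The commutator $[X,R]$:} For a scalar Lipschitz function $f$, the kernel of $[f,R]$ is $(f(x)-f(x'))R(x,x')$. Hence $\|[f,R]\|_2\le\|\nabla f\|_{L^\infty}\sum_j\|[x_j,R]\|_2$. Applying this to $f_0,\dots,f_3$, to $A_j$ and to $V$, we see that each of the commutators
\[
[f_0,R],\qquad[f_j,R],\qquad[v_j,R]=[p_j,R]-[A_j,R],\qquad[H_0,R]=[H,R]-[V,R]
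\]
has $\|\cdot\|_2$ norm at most $\Lambda\hbar N$. Since $[H_0,R]$ is bounded and $H_0$ is self-adjoint with core $\Sigma$, the operator $R$ preserves the domain of $H_0$. This justifies the identity
\[
[v_jH_0^{-1},R]=[v_j,R]H_0^{-1}-v_jH_0^{-1}[H_0,R]H_0^{-1}.
\]
Together with \eqref{eq:inverse} and the Leibniz rule for $[\,\cdot\,,R]$, it gives $\|[X,R]\|_2\le\Lambda\hbar N$.

\medskip
\underline{Conclusion:} By \eqref{eq:key}, $\|[\Gamma,R]\|_2+\|[Y,R]\|_2\le\Lambda\|R\|_2$. Here $\|R\|_2$ is constant in time and bounded by $N$ at every time. Lemma~\ref{lem:Duhamel}, applied to $K-\hbar\Gamma$, therefore gives
\[
\big\|[K(t),R(t)]\big\|_2\le\big\|[K(s),R(s)]\big\|_2+\Lambda\hbar N(s)+\Lambda\hbar\Big|\int_s^tN(\tau)\,d\tau\Big| .
\]
Dividing by $\hbar$ and summing over $K$, we find $N(t)\le\Lambda N(s)+\Lambda|\int_s^tN|$. Gronwall's lemma finishes the proof.
\end{proof}

\begin{corollary}\label{cor:Wigner}
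Let $R$ solve the von Neumann equation with $N_s(R(s))\le\kappa$, and let $W(t):=W_\hbar[R(t)]$. Then $W$ is locally Lipschitz in time with values in $L^2$, it solves
\begin{equation}\label{eq:Wigner}
\partial_tW=\tfrac1{i\hbar}[P,W]+BW+r_\hbar W,
\end{equation}
and
\begin{equation}\label{eq:bounds}
\|W(t)\|_{H^1}+\|\partial_tW(t)\|_{L^2}+\hbar^{-1}\big\|[P(t),W(t)]\big\|_{L^2}\le\kappa\Lambda e^{\Lambda|t-s|}.
\end{equation}
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:Gronwall} with Lemma~\ref{lem:Wigner}, and note that $\|\partial_tR\|_2=\hbar^{-1}\|[H,R]\|_2\le N_t(R)$.
\end{proof}

Taking $s=0$ proves \eqref{eq:main2}.

\section{\texorpdfstring{Estimate for the pseudo-distance $\mathfrak D(t)$}{Estimate for the pseudo-distance D(t)}}\label{sec:Distance}

Let $R$ and $F$ be as in Theorem~\ref{thm:main}, let $W:=W_\hbar[R]$, and let $\Phi$ be any regular solution of \eqref{eq:Liouville}. By \eqref{eq:strong} and \eqref{eq:B}, the multiplier term $\mathcal L:=(\partial_t-B)\Phi$ satisfies $\mathcal L^\parallel=0$ and $\|\mathcal L\|_{L^2}\le\Lambda\tn\Phi$. For almost every $t$, equation \eqref{eq:Wigner} gives
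\[
\frac d{dt}\langle W,\Phi\rangle=\big\langle\tfrac1{i\hbar}[P,W],\Phi\big\rangle+\big(\langle BW,\Phi\rangle+\langle W,B\Phi\rangle\big)+\langle r_\hbar W,\Phi\rangle+\langle W^\perp,\mathcal L\rangle .
\]
The first term vanishes because $\Phi^\perp=0$, and the second because $B$ is skew-symmetric. By \eqref{eq:remainder} and \eqref{eq:gap}, the last two are bounded in modulus by
\[
\Lambda\big(\hbar\|W\|_{H^1}+\|[P,W]\|_{L^2}\big)\tn\Phi .
\]
We insert \eqref{eq:bounds} and integrate in time, using $T\le e^T$. The result is
\begin{equation}\label{eq:duality}
\big|\langle W(t),\Phi(t)\rangle-\langle W(0),\Phi(0)\rangle\big|\le\hbar\,\kappa\Lambda e^{\Lambda T}\tn\Phi,\qquad t\in[0,T].
\end{equation}

Now let $\Phi$ be the solution with final datum $\Phi^{\mathrm{fin}}\in\mathcal A$. Proposition~\ref{prop:WP} gives $\tn\Phi\le\Lambda e^{\Lambda T}$. Let $\delta(t)$ denote the expression inside the modulus in \eqref{eq:D}. Since $R$ and $F$ are Hermitian, \eqref{eq:Toeplitz} and \eqref{eq:bounds} show that
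\[
\big|\delta(t)-\langle W(t),\Phi(t)\rangle+\langle F(t),\Phi(t)\rangle\big|\le\hbar\,\kappa\Lambda e^{\Lambda T},\qquad t\in[0,T].
\]
Use this at the times $0$ and $t$, together with \eqref{eq:duality} and Lemma~\ref{lem:pairing}. We obtain
\[
|\delta(t)-\delta(0)|\le\hbar\,\kappa\Lambda e^{\Lambda T},
\]
and \eqref{eq:main1} follows by taking the supremum over $\mathcal A$.

\begin{remark}
If $F$ is regular, one may take $\Phi=F$ in \eqref{eq:duality}. The $L^2$ norms of $W$ and $F$ are conserved, so this also gives the strong estimate
\[
\|W(t)-F(t)\|_{L^2}^2\le\|W(0)-F(0)\|_{L^2}^2+\hbar\,\kappa\Lambda e^{\Lambda T}\tn F .
\]
\end{remark}

\section{Wellposedness of the dual equation}\label{sec:WP}

It remains to prove Proposition~\ref{prop:WP} and the assertion about Wigner measures in Theorem~\ref{thm:main}. Both come from the next lemma. Nothing from Section~\ref{sec:Distance} is used here.

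\begin{lemma}\label{lem:limit}
Let $s\in[0,T]$ and $\hbar_\ell\to0$. Let $R_\ell$ solve the von Neumann equation with parameter $\hbar_\ell$, and suppose that $N_s(R_\ell(s))\le\kappa$ for all $\ell$. Then a subsequence of $W_\ell:=W_{\hbar_\ell}[R_\ell]$ converges weakly in $L^2$, at every $t\in[0,T]$, to a regular solution $u$ of \eqref{eq:Liouville} with $\tn u\le\kappa\Lambda e^{\Lambda T}$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $\tn{W_\ell}\le\kappa\Lambda e^{\Lambda T}$. The Arzel\`a--Ascoli theorem for the weak topology of $L^2$ provides a subsequence with $W_\ell(t)\rightharpoonup u(t)$ for every $t$. The bound on $\tn u$ follows from weak lower semicontinuity. By \eqref{eq:gap} and \eqref{eq:bounds}, $\|W_\ell^\perp(t)\|_{L^2}=O(\hbar_\ell)$, so $u^\perp=0$.

Let $\phi$ be a test function as in \eqref{eq:weak}. It is orthogonal to $[P,W_\ell]$, so \eqref{eq:Wigner}, \eqref{eq:B} and \eqref{eq:remainder} give
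\[
\int_0^T\langle W_\ell,(\partial_t-B)\phi\rangle\,dt=-\int_0^T\langle r_{\hbar_\ell}W_\ell,\phi\rangle\,dt=O(\hbar_\ell).
\]
Letting $\ell\to\infty$ proves \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:WP}]
Choose any sequence $\hbar_\ell\to0$. Let $R_\ell$ be the solution of the von Neumann equation determined by $W_{\hbar_\ell}[R_\ell(T)]=\Phi^{\mathrm{fin}}$. Since $[P(T),\Phi^{\mathrm{fin}}]=0$, estimate \eqref{eq:equiv} gives $N_T(R_\ell(T))\le\Lambda\|\Phi^{\mathrm{fin}}\|_{H^1}$. Lemma~\ref{lem:limit} with $s=T$ now yields a regular solution with final datum $\Phi^{\mathrm{fin}}$ and the stated bound. For uniqueness, apply Lemma~\ref{lem:pairing} to the difference of two regular solutions, paired with itself.
\end{proof}

Finally, let $F$ be a Wigner measure of a family satisfying \eqref{eq:hyp} uniformly in $\hbar$, that is, the distributional limit of $W_{\hbar_\ell}$ along some sequence $\hbar_\ell\to0$. By Lemma~\ref{lem:limit} with $s=0$, it is a regular solution of \eqref{eq:Liouville} on $[0,T]$. It is Hermitian because each $W_{\hbar_\ell}$ is. This completes the proof of Theorem~\ref{thm:main}.

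\end{document}
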